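\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\eps}{\varepsilon}

\title{Kummer Spaces in Arbitrary Division Algebras of Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Kummer subspace of any central division algebra of prime degree $p$ has dimension at most $p+1$, as conjectured by Chapman, Grynkiewicz, Matzri, Rowen and Vishne, and that every Kummer subspace of dimension $p+1$ is standard. The base field is arbitrary. In degree $n\geq 3$, over a field of characteristic $0$ containing the $n$th roots of unity, we obtain the bound $2n-2$.

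\medskip\noindent
{\it Keywords:} Division Algebras, Cyclic Algebras, Kummer Spaces, Severi--Brauer Varieties.
{\it MSC:} Primary 16K20; Secondary 14F22, 15A30.
\end{abstract}

\section{Introduction}

Let $A$ be a central division algebra of degree $n$ over a field $F$. A nonzero element $v\in A$ is called Kummer if $n$ is the least positive exponent for which $v^n\in F$. An $F$-subspace is called Kummer if all of its nonzero elements are. If $F$ contains a primitive $n$th root of unity $\rho$ and
$$A=F[x,y \mid x^n=\alpha,\ y^n=\beta,\ yx=\rho xy],$$
then $Fx+F[x]y$ is a Kummer space of dimension $n+1$.

Matzri \cite{Mat} used such spaces to bound the symbol length over $C_r$ fields, and conjectured that no Kummer space in this algebra has larger dimension. For prime $n=p$, the conjecture is the subject of the work of Chapman, Grynkiewicz, Matzri, Rowen and Vishne \cite{CGMRV}, who relate it to the images of generalized Clifford algebras. In characteristic $p$, A.~Chapman and M.~Chapman \cite{CC} conjectured the same bound for $p$-central subspaces, namely subspaces on which $v^p\in F$.

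The case $p=2$ is classical, and the case $p=3$ is treated in \cite{Rac}, \cite{MV1} and \cite{MV2}. The main theorem of \cite{CGMRV} says that Kummer spaces spanned by monomials $x^iy^j$ are standard (Definition~\ref{std}), which gives the bound $p+1$ in the \emph{generic} cyclic algebra. Generic algebras were subsequently handled in characteristic $p$ \cite{CC}, and for tensor products of cyclic algebras of degree $3$ \cite{Ch} or degree $4$ \cite{CU}. These proofs pass to leading monomials, which are not available in general. For an arbitrary division algebra of degree $p\geq5$ we know of no earlier bound beyond the quadratic one given by the trace form.

In this paper we settle the problem for every division algebra of prime degree $p$ over every field. We show in Section~\ref{sec:dim} that the inverses of the nonzero elements of \emph{any} subspace of dimension $p+2$ span the algebra (Theorem~\ref{inverses}). It follows that Kummer spaces and $p$-central spaces have dimension at most $p+1$ (Theorem~\ref{bound}), which proves the conjectures of \cite{CGMRV} and \cite{CC}. In Section~\ref{sec:class} we prove that every Kummer space of dimension $p+1$ is standard (Theorem~\ref{class}), and that for $p\geq 5$ smaller Kummer spaces need not be. The outside idea behind both sections is the incompressibility of Severi--Brauer varieties, due to Karpenko (see \cite{Kar}). We use it through the degree formula for the Euler characteristic of Zainoulline \cite{Zai} and Haution \cite{Hau}, and include a proof of the case we need. For composite $n$ we prove the bound $2n-2$ in characteristic $0$ (Section~\ref{sec:n}). This falls short of Matzri's conjectured $n+1$, which we leave open in composite degree.

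\section{Kummer subspaces}

Until Section~\ref{sec:n}, $p$ is a prime and $A$ is a central division algebra of degree $p$ over an arbitrary field $F$, which is necessarily infinite. For a field extension $L/F$, the algebra $A_L$ is either split or a division algebra, and the latter holds if $[L:F]$ is finite and prime to $p$. (See \cite{GS} for background.) We write $\Tr$ and $\Nrd$ for the reduced trace and norm, and $v^\#$ for the adjugate, so that $vv^\#=v^\#v=\Nrd(v)$. The \emph{corank} of $v\in A_L$ is the dimension of its kernel as a $p\times p$ matrix over a splitting field.

\subsection{Standard Kummer subspaces}

Let $x$ be a Kummer element and $q\in F$ a primitive $p$th root of unity. Put
$$V_q(x)=Fx+\{w\in A : wx=qxw\}.$$
By the Skolem--Noether theorem there is $y\neq0$ with $yx=qxy$. Then $A=\bigoplus_{j=0}^{p-1}F[x]y^j$ and $V_q(x)=Fx\oplus F[x]y$. The identity $(ax+cy)^p=a^px^p+\operatorname{N}_{F[x]/F}(c)y^p$, for $a\in F$ and $c\in F[x]$, shows that this is a Kummer space of dimension $p+1$.

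\begin{defn}[\cite{CGMRV}]\label{std}
A Kummer space is \textbf{standard} if it lies in some $V_q(x)$.
\end{defn}

\begin{lem}\label{unique}
If $p$ is odd and $V_q(x)=V_{q'}(x')$, then $q=q'$.
\end{lem}

\begin{proof}
Write $x'=ax+w$ with $a\in F$ and $w\in F[x]y$. If $w=0$, compare the eigenvalues of conjugation by $x$ on the two spaces. Suppose $w\neq0$. The solutions of $ux'=q'x'u$ form a hyperplane of $V_q(x)$, so those in $F[x]y$ form a space of dimension at least $p-1\geq2$. For such $u$, the component of the equation in $F[x]y^2$ is $uw=q'wu$. Writing $u=cw$ with $c\in F[x]$, this says $c=q'wcw^{-1}$. But conjugation by $w$ has one-dimensional eigenspaces in $F[x]$, a contradiction.
\end{proof}

\subsection{Characteristic polynomials}

Let $V$ be Kummer and put $f(v)=v^p$. A nonzero $v\in V$ generates a maximal subfield, so its reduced characteristic polynomial is $T^p-f(v)$. Since $F$ is infinite, $f$ is a form of degree $p$ and this identity persists under extension of scalars. We record its derivative, in any degree.

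\begin{lem}\label{deriv}
Let $V$ be a space of $n\times n$ matrices over an algebraically closed field in which $n\neq0$, such that $\det(T-v)=T^n-f(v)$ for all $v\in V$. Let $x\in V$ satisfy $f(x)=1$, and let $P_\lambda$ be the eigenprojection of $x$ for an $n$th root of unity $\lambda$. Then
$$\Tr(P_\lambda u)=\lambda\, df_x(u)/n\qquad\text{for all }u\in V.$$
\end{lem}

\begin{proof}
Differentiate $\det(\lambda-v)=1-f(v)$ at $v=x$, and use $(\lambda-x)^\#=n\lambda^{-1}P_\lambda$.
\end{proof}

For any subspace $V\subseteq A$ of dimension at least $2$, let $Y_V\subset\PP(V)$ be the hypersurface $\Nrd=0$.

\begin{lem}\label{irred}
The hypersurface $Y_V$ is integral, and its generic point has corank one.
\end{lem}

\begin{proof}
A proper factor of $\Nrd|_V$, restricted to a line, would have a zero over an extension of degree less than $p$. This is impossible, so $\Nrd|_V$ is irreducible. Hence the norm of the generic element is a uniformizer in the local ring of $\PP(V)$ at the generic point of $Y_V$. It remains a uniformizer after we split $A$ by a finite separable extension of $F$ and localize. A matrix over a discrete valuation ring whose determinant is a uniformizer has corank one over the residue field.
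\end{proof}

\section{The dimension of a Kummer space}\label{sec:dim}

\subsection{A degree formula}

Let $S$ be the Severi--Brauer variety of left ideals of codimension $p$ in $A$. If $A_L=\End(M)$ then $S_L=\PP(M)$, a line corresponding to its annihilator. Let $\cE$ be the quotient of $A\otimes\cO_S$ by the tautological ideal. It is a vector bundle with an action of $A$, and $\cE_L=M\otimes\cO(1)$.

Let $Z$ be a projective $F$-scheme of dimension at most $p-1$, and $\varphi\colon Z\to S$ a morphism. Put $\cL=\varphi^*\cO(1)$ on $Z_{\Fb}$, and let $\deg\varphi$ be the intersection number $(\cL^{p-1})$. For integral $Z$ this is $[F(Z):F(S)]$ if $\varphi$ is dominant, and $0$ otherwise.

\begin{lem}\label{euler}
We have $\deg\varphi\equiv\chi(Z,\cO_Z)\pmod p$.
\end{lem}

\begin{proof}
Let $0<j<p$. The algebra $A^{\otimes j}$ has degree $p^j$ and index $p$, so the dimension of each of its finite modules is divisible by $p^{j+1}$. The space $H^i(Z,\varphi^*\cE^{\otimes j})$ is such a module, of dimension $p^j\dim H^i(Z_{\Fb},\cL^j)$. Hence $p$ divides $\chi(\cL^j)$. The intersection number is the $(p-1)$st difference of the polynomial $j\mapsto\chi(\cL^j)$, so
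$$\deg\varphi=\sum_{j=0}^{p-1}(-1)^{p-1-j}\binom{p-1}{j}\chi(\cL^j)\equiv\chi(\cO_Z)\pmod p.\qedhere$$
\end{proof}

Put $E=F(S)$.

\begin{cor}\label{incomp}
Let $L/E$ be a finite extension of degree prime to $p$. Every field $L_0$ between $F$ and $L$ that splits $A$ has transcendence degree $p-1$ over $F$.
\end{cor}

\begin{proof}
We have two $L$-points of $S$: the generic point, and a point defined over $L_0$. Choose an integral projective model $Z$ of $L$ on which both become morphisms $Z\to S$. The first has degree $[L:E]$. By Lemma~\ref{euler} the second has nonzero degree, so it is dominant and $E$ embeds in $L_0$.
\end{proof}

\subsection{Subspaces of dimension $p+2$}

Write $A_E=\End_E(M)$, and let $e\in M$ span the line given by the generic point of $S$. For any subspace $V\subseteq A$, put
$$\cK(V)=\{v\in V_E : ve=0\}.$$
Let $L/E$ be finite of degree prime to $p$, and let $0\neq v\in\cK(V)\otimes_EL$. Let $Z(v)\subseteq Y_V$ be the closure of the image of the $L$-point $[v]$. Its function field is a subfield of $L$ over which $A$ has a zero divisor, so it splits $A$. By Corollary~\ref{incomp},
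\begin{equation}\label{dimZ}
\dim Z(v)=p-1.
\end{equation}

\begin{prop}\label{small}
If $\dim V\geq p$, then $V_E\,e=M$. If $\dim V=p+1$, then the nonzero elements of the line $\cK(V)$ have corank one.
\end{prop}

\begin{proof}
For the first claim we may assume $\dim V=p$. Then $\dim Y_V=p-2$, so $\cK(V)=0$ by \eqref{dimZ}. If $\dim V=p+1$ and $0\neq v\in\cK(V)$, then \eqref{dimZ} and Lemma~\ref{irred} give $Z(v)=Y_V$, and $v$ has corank one.
\end{proof}

Now let $\dim V=p+2$. By Proposition~\ref{small}, $\cK=\cK(V)$ has dimension $2$. Applying the proposition to a hyperplane of $V$, we see that $\cK$ contains an element of corank one. For $v\in\cK$ the image of $v^\#$ lies in $Ee$, so
$$v^\#=e\otimes\ell(v),\qquad \ell(v)\in M^*.$$
The coordinates of $\ell$ are binary forms of degree $p-1$ on $\cK$, not all zero. Their common zeros are the points of $\PP(\cK)$ of corank at least $2$.

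\begin{prop}\label{pencil}
The coordinates of $\ell$ have no common zero over any extension of $E$.
\end{prop}

\begin{proof}
There are finitely many common zeros, each defined over an extension $L/E$ of degree at most $p-1$. Suppose $[v]$ is one of them. By \eqref{dimZ}, $Z=Z(v)$ has dimension $p-1$, and all of its points have corank at least $2$.

Let $J\subseteq Z\times S$ be the closure of the set of pairs $([u],[m])$ in which $[u]$ is the generic point of $Z$ and $um=0$. Over the generic point of $Z$ this is a projective space of positive dimension, so $J$ is integral and $\dim J\geq p$. It contains the point $([v],[e])$, so it dominates $S$. The generic fiber of $J\to S$ therefore has positive dimension. But this fiber lies in $Z_E\cap\PP(\cK)$, which is finite.
\end{proof}

\begin{thm}\label{inverses}
If $V\subseteq A$ is a subspace of dimension at least $p+2$, then the inverses of the nonzero elements of $V$ span $A$.
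\end{thm}

\begin{proof}
We may assume $\dim V=p+2$. By Proposition~\ref{pencil} the pencil $\cK$ has constant rank $p-1$. Since $\ell(v)\circ v=0$, we obtain an exact sequence of vector bundles on $\PP(\cK)\cong\PP^1_E$:
$$0\longrightarrow (M/Ee)\otimes\cO(-1)\xrightarrow{\ v\ }M\otimes\cO\xrightarrow{\ \ell\ }\cO(p-1)\longrightarrow0.$$
As $H^0(\cO(-1))=0$, no nonzero $m\in M$ satisfies $\ell(v)(m)=0$ for all $v\in\cK$.

If the inverses do not span $A$, there is a nonzero $u\in A$ with $\Tr(uv^\#)=0$ for all $v\in V$, and hence for all $v\in V_E$. For $v\in\cK$ this reads $\ell(v)(ue)=0$. Thus $ue=0$, although $u$ is invertible.
\end{proof}

\begin{thm}\label{bound}
Every $p$-central subspace of $A$, and in particular every Kummer subspace, has dimension at most $p+1$. If $\operatorname{char}F=p$, every Kummer subspace has dimension at most $p$.
\end{thm}

\begin{proof}
The inverse of a Kummer element is Kummer, so it has trace $0$. In characteristic $p$ the scalars have trace $0$ as well. Since $\Tr\neq0$, Theorem~\ref{inverses} gives the bound $p+1$ for Kummer spaces, and for all $p$-central spaces in characteristic $p$. In other characteristics, a $p$-central space containing $1$ equals $F$, because the coefficient of $t^{p-1}$ in $(v+t)^p$ is $pv$. Finally, if $\operatorname{char}F=p$ and $V$ is Kummer, then $V\oplus F$ is $p$-central.
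\end{proof}

The spaces $V_q(x)$ show that the numbers $p+2$ and $p+1$ in these two theorems are optimal.

\begin{cor}
Let $f$ be a form of degree $p$ on a space $W$ of dimension greater than $p+1$ over an infinite field. Assume that $f$ cannot be written in fewer variables over any extension field. Then no homomorphic image of the Clifford algebra $T(W)/(w^p-f(w) : w\in W)$ is a division algebra of degree $p$ over its center.
\end{cor}

\begin{proof}
Let $D$ be such an image, with center $L$. If $u\in W_L$ maps to $0$ in $D$, then $f(w+u)=f(w)$ for all $w$, so $u=0$. Thus $W_L$ embeds in $D$ as a $p$-central subspace, contrary to Theorem~\ref{bound}.
\end{proof}

\section{Kummer spaces of dimension $p+1$}\label{sec:class}

Let $V\subset A$ be a Kummer space of dimension $p+1$. By Theorem~\ref{bound}, $\operatorname{char}F\neq p$. We assume for now that $p$ is odd and that $F$ contains the group $\mu_p$ of $p$th roots of unity. Our aim is to find $z\neq 0$ and a primitive $q\in\mu_p$ such that $vz-qzv\in F$ for all $v\in V$.

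In this section we write $A_{\Fb}=\End(M)$ and $\Vb=V\otimes\Fb$. The word \emph{general} refers to the $\Fb$-points of a suitable dense open set.

\subsection{Eigenvectors along lines}

Let $X\subset V$ be the affine hypersurface $f=1$, of dimension $p$. The form $f$ is not a $p$th power over $\Fb$. Otherwise its zero set would be the hyperplane $\{u:\partial_uf=0\}$, which is defined over $F$, whereas $f$ is anisotropic. Hence $w^p-f$ is absolutely irreducible and $X$ is geometrically integral.

The points of $X$ have the $p$ distinct eigenvalues $\lambda\in\mu_p$. Taking the $\lambda$-eigenline defines $F$-morphisms
$$\pi_\lambda\colon X\to S,\qquad \pi_\lambda(v)=\pi_1(\lambda^{-1}v).$$
The fiber of $\pi_1$ over $[e]\in\PP(M)$ is $\{v\in\Vb: ve=e\}$. By Proposition~\ref{small}, the open set
$$U=\{[e]\in\PP(M):\Vb e=M\}$$
is nonempty. Over $U$ the fibers of $\pi_1$ are affine lines, and $\pi_1$ has local sections. For general $e$, the same proposition shows that the fiber consists of the elements
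$$x_t=x+tN\qquad(t\in\Fb),$$
where $xe=e$, $Ne=0$, and $N$ has corank one. Since $N^p=f(N)=0$, the matrix $N$ is a single Jordan block. Put $M_j=\ker N^j$, so that $\dim M_j=j$ for $0\leq j\leq p$.

The $\lambda$-eigenline of $x_t$ is spanned by a vector whose coordinates are polynomials in $t$ with no common zero. Let $a(\lambda)$ be its degree, which is the same for all general $e$. Note that $a(1)=0$.

\begin{lem}\label{degrees}
There is a primitive $q\in\mu_p$ such that $a(q^i)=i$ for $0\leq i\leq p-1$.
\end{lem}

\begin{proof}
The eigenprojection $\frac1p\sum_{j=0}^{p-1}\lambda^{-j}x_t^j$ has degree at most $p-1$ in $t$, so $0\leq a(\lambda)\leq p-1$. The $a(\lambda)$ are not all zero, because $x_t$ is not constant. It therefore suffices to show that $a$ induces a homomorphism $\mu_p\to\mathbb Z/p\mathbb Z$.

Let $\widetilde X$ be the closure in $\PP(V\oplus F)\times S^p$ of the graph of $(\pi_\lambda)_{\lambda\in\mu_p}$. It is an integral projective $F$-variety, to which the $\pi_\lambda$ and the action of $\mu_p$ extend. Put $\cL_\lambda=\pi_\lambda^*\cO(1)$ on $\widetilde X_{\Fb}$. The generic fiber of $\pi_1$ on $\widetilde X$ is a completion of the line $\{x_t\}$, so $(\cL_\lambda\cdot\cL_1^{p-1})=a(\lambda)$. Using the action of $\mu_p$, we get
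$$(\cL_\lambda\cdot\cL_\nu^{p-1})=a(\lambda\nu^{-1})\qquad(\lambda,\nu\in\mu_p).$$

The sheaf $\mathcal{H}om_A(\pi_1^*\cE,\pi_\lambda^*\cE)$ is a line bundle defined over $F$, and over $\Fb$ it becomes $\cL_\lambda\otimes\cL_1^{-1}$. Write it as $\cO(D-D')$ with effective Cartier divisors $D,D'$ defined over $F$. Lemma~\ref{euler}, applied to the restrictions of $\pi_\nu$ to $D$ and $D'$, gives
$$a(\lambda\nu^{-1})-a(\nu^{-1})\equiv\chi(\cO_D)-\chi(\cO_{D'})\pmod p.$$
The right side does not depend on $\nu$. Taking $\nu=1$ identifies it with $a(\lambda)$ modulo $p$.
\end{proof}

Fix this $q$, and let $e_i(t)$ be the polynomial eigenvector of degree $i$ for the eigenvalue $q^i$. Its leading coefficient lies in $\ker N$.

\begin{prop}\label{triang}
For general $e$, the element $x$ preserves every $M_j$ and acts on $M_{i+1}/M_i$ as $q^i$. The same holds for every $x_t$.
\end{prop}

\begin{proof}
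Assume by induction that $x$ preserves $M_0,\dots,M_i$ and has the eigenvalues $1,q,\dots,q^{i-1}$ on $M_i$. Write $e_i(t)=\sum_{s=0}^ic_st^s$. Then
$$Nc_i=0,\qquad Nc_{s-1}=(q^i-x)c_s\quad(1\leq s\leq i),\qquad xc_0=q^ic_0.$$
Descending induction on $s$ gives $c_s\in M_{i+1-s}$. So the eigenvector $c_0\neq0$ lies in $M_{i+1}$, and its eigenvalue shows that it is not in $M_i$. Hence $M_{i+1}=M_i\oplus\Fb c_0$, as required. The last claim follows from $NM_{i+1}\subseteq M_i$.
\end{proof}

Consider the projective line $\Gamma=\PP(M_2)$. By Proposition~\ref{triang}, $M_2=\pi_1(x_t)+\pi_q(x_t)$ for every $t$. The map $t\mapsto[e_1(t)]$ extends to an isomorphism $\PP^1\to\Gamma$ sending $\infty$ to $[e]$.

\begin{lem}\label{avoid}
For general $e$, the line $\Gamma$ is contained in $U$.
\end{lem}

\begin{proof}
We have $[e]\in U$. Any other point of $\Gamma$ is the $q$-eigenline of some $x_{t_0}$, and we may replace $x$ by $x_{t_0}$. Choose a basis $\eps_0=e,\eps_1,\dots,\eps_{p-1}$ with $x\eps_j=q^j\eps_j$, scaled so that $N\eps_j\equiv\eps_{j-1}\pmod{M_{j-1}}$ for $j\geq1$. We must show that $W=\{u\in\Vb:u\eps_1=0\}$ has dimension at most one.

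We may take $e_0(t)=\eps_0$ and $e_1(t)=\eps_1+t\eps_0/(q-1)$. Let $\ell_i(t)\in M^*$ be the left eigenvector of $x_t$ for $q^i$, normalized by $\ell_i(t)(\eps_i)=1$. It vanishes on $M_i$ and satisfies
$$(q^i-q^j)\,\ell_i(t)(\eps_j)=t\,\ell_i(t)(N\eps_j).$$
So for $j\geq i$, the polynomial $\ell_i(t)(\eps_j)$ has degree $j-i$ and leading coefficient $\prod_{l=i+1}^j(q^i-q^l)^{-1}$.

For $i=0,1$, the eigenprojection of $x_t$ for $q^i$ is $e_i(t)\otimes\ell_i(t)$. By Lemma~\ref{deriv}, $\ell_1(t)(ue_1(t))=q\,\ell_0(t)(u\eps_0)$ for all $u\in\Vb$. Take $0\neq u\in W$ and put $m=u\eps_0$. Then
\begin{equation}\label{compare}
t\,\ell_1(t)(m)=q(q-1)\,\ell_0(t)(m).
\end{equation}
If $m=0$ then $u\in\Fb N$, which is impossible because $N\eps_1\neq0$. So $m\in M_{j+1}\setminus M_j$ for some $j$. If $j=0$, only the left side of \eqref{compare} vanishes. Hence $j\geq1$, and the coefficients of $t^j$ give
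$$\prod_{l=1}^j(1-q^l)=q(q-1)\prod_{l=2}^j(q-q^l)=q^j(q-1)\prod_{l=1}^{j-1}(1-q^l).$$
Thus $1-q^j=q^j(q-1)$, that is, $q^{j+1}=1$ and $j=p-1$. It follows that $u\mapsto u\eps_0$ embeds $W$ in the one-dimensional space $M/M_{p-1}$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{linear}
There is a nonscalar $z\in\End(M)$ such that
$$z\,\pi_\lambda(v)\subseteq\pi_\lambda(v)+\pi_{q\lambda}(v)\qquad\text{for all }v\in X(\Fb),\ \lambda\in\mu_p.$$
\end{prop}

\begin{proof}
Define $\Phi\colon X_{\Fb}\to\PP(\bigwedge^2M)$ by $\Phi(v)=\pi_1(v)\wedge\pi_q(v)$. This morphism is constant on a general fiber of $\pi_1$, with value $\bigwedge^2M_2$. Since $X_{\Fb}$ is integral and $\pi_1$ has local sections over $U$, there is a morphism $\psi\colon U\to\PP(\bigwedge^2M)$ with $\Phi=\psi\circ\pi_1$ on $\pi_1^{-1}(U)$. It is given by coprime forms on $M$ of some degree $\delta$, which have no common zero in $U$.

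Take $e$ general. By Lemma~\ref{avoid} the forms have no common zero on $\Gamma$, so $\psi|_\Gamma$ has degree $\delta$. On the other hand,
$$\psi([e_1(t)])=\Phi(q^{-1}x_t)=[e_1(t)\wedge e_2(t)].$$
The leading coefficients of $e_1(t)$ and $e_2(t)$ both lie in the line $\ker N$, so their wedge product has degree at most $2$ in $t$. Hence $\delta\leq2$.

Multiplying by a form of degree $2-\delta$, we represent $\psi$ by a nonzero quadratic map $\omega\colon M\to\bigwedge^2M$. It satisfies $m\wedge\omega(m)=0$. The Koszul complex of the $p\geq3$ coordinates on $M$ is exact at $\bigwedge^2$, so $\omega(m)=m\wedge zm$ for a linear map $z$. This map is not scalar, since $\omega\neq0$. The required inclusion now holds for $\lambda=1$ and general $v$. It is a closed condition, so it holds for all $v$. Applying it to $\lambda^{-1}v$ gives the claim for every $\lambda$.
\end{proof}

\begin{prop}\label{weyl}
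There is a nonzero $z\in A$ such that $vz-qzv\in F$ for all $v\in V$.
\end{prop}

\begin{proof}
The condition on $z$ is a system of linear equations over $F$, so it suffices to find a nonzero solution over $\Fb$. Take $z$ from Proposition~\ref{linear} and put $g(v)=vz-qzv$. For $v\in X(\Fb)$ and $m\in\pi_\lambda(v)$ we have $g(v)m=(v-q\lambda)zm\in\pi_\lambda(v)$. So $g(v)$ is a polynomial in $v$. On a general fiber of $\pi_1$ we may therefore write
$$g(x)+t\,g(N)=g(x_t)=\sum_{j=0}^{p-1}c_j(t)x_t^j,$$
where the $c_j(t)=\frac1p\Tr(g(x_t)x_t^{p-j})$ are polynomials in $t$. The leading coefficients $1,N,\dots,N^{p-1}$ of the powers $x_t^j$ are linearly independent. Hence the right side has degree $\max_j(\deg c_j+j)$, and so $c_j=0$ for $j\geq2$.

Thus $g(v)-\frac1p\Tr(g(v))\in\Fb v$ for general $v\in X(\Fb)$. By homogeneity and continuity this holds for all $v\in\Vb$. A linear map for which every nonzero vector is an eigenvector is a scalar, say $c$. The nonzero element $z-c/(1-q)$ is the required solution.
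\end{proof}

We now drop the assumptions that $p$ is odd and that $\mu_p\subset F$.

\begin{thm}\label{class}
Let $A$ be a central division algebra of prime degree $p$ over any field $F$, and let $V\subset A$ be a Kummer space of dimension $p+1$. Then $F$ contains a primitive $p$th root of unity and $V$ is standard.
\end{thm}

\begin{proof}
We have seen that $\operatorname{char}F\neq p$. If $p=2$, then $V$ is the space of elements of trace zero, which equals $V_{-1}(x)$ for any nonzero $x\in V$. Let $p$ be odd.

Suppose first that $\mu_p\subset F$, and take $z$ from Proposition~\ref{weyl}. The functional $v\mapsto vz-qzv$ on $V$ vanishes at some $y\neq0$. Then $yzy^{-1}=qz$, so $F[z]$ has a nontrivial automorphism fixing $z^p$. Hence $z$ is Kummer, and so is $z^{-1}$. If $v\in V$ and $vz-qzv=c$, then $w=v-cz^{-1}/(1-q)$ satisfies $wz=qzw$. Therefore $V\subseteq V_{q^{-1}}(z^{-1})$, and equality holds by dimension.

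In general, put $F'=F(\mu_p)$. Its degree divides $p-1$, so $A_{F'}$ is a division algebra, and $V_{F'}$ is Kummer. By the previous paragraph, $V_{F'}=V_{q'}(x')$ for some $q'$ and $x'$. Every $\gamma\in\operatorname{Gal}(F'/F)$ preserves $V_{F'}$, so $V_{q'}(x')=V_{\gamma(q')}(\gamma(x'))$. Lemma~\ref{unique} gives $\gamma(q')=q'$, and hence $F'=F$.
\end{proof}

\subsection{Smaller Kummer spaces}

In contrast with the monomial case, some hypothesis on the dimension is needed in Theorem~\ref{class}.

\begin{prop}
Let $p\geq5$ and $F=\mathbb C((\alpha))((\beta))$. The division algebra $A=F[x,y\mid x^p=\alpha,\ y^p=\beta,\ yx=\rho xy]$ contains a $2$-dimensional Kummer space that is not standard.
\end{prop}

\begin{proof}
Let $R\subset A\times A$ be the scheme of pairs $(v,w)$ for which the binary forms $\Tr((av+bw)^j)$ in $a,b$ vanish for $1\leq j\leq p-1$. It is defined by $(p-1)(p+2)/2$ equations. By Newton's identities, a linearly independent pair in $R(F)$ spans a Kummer space. The differential of the equations at $(x,y)\in R$ is
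$$(v',w')\mapsto\Big(j\Tr\big((ax+by)^{j-1}(av'+bw')\big)\Big)_{1\leq j\leq p-1}.$$
The coefficients of the powers $(ax+by)^i$, for $0\leq i\leq p-2$, are nonzero multiples of distinct monomials, so they are linearly independent. Hence the differential is surjective, and $R$ is smooth at $(x,y)$ of dimension $2p^2-(p-1)(p+2)/2$. Since $F$ is complete, the implicit function theorem shows that $F$-points are Zariski dense in the component of $R$ through $(x,y)$.

Over $\Fb$, a pair lying in a standard space $V_q(x')$ is determined by $q$, an element $x'$ with characteristic polynomial $T^p-1$, and two vectors in a space of dimension $p+1$. Such pairs form a family of dimension at most $(p^2-p)+2(p+1)$. For $p\geq5$ this is less than the dimension of $R$ at $(x,y)$.
\end{proof}

\section{Kummer subspaces in division algebras of degree $n$}\label{sec:n}

In this section $F$ has characteristic $0$ and contains a primitive $n$th root of unity, where $n\geq3$, and $A$ is a central division algebra of degree $n$. By Kummer theory, a Kummer element $v$ generates a maximal subfield. So on a Kummer space the reduced characteristic polynomial is again $T^n-f(v)$, with $f$ anisotropic. We bound the rank of the Hessian of $f$, in the manner of Mignon and Ressayre \cite{MR}. The first lemma goes back to Gordan and Noether \cite{GN}.

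\begin{lem}\label{hess}
An anisotropic form $f$ of degree $n$ over $F$ has nonzero Hessian determinant.
\end{lem}

\begin{proof}
Otherwise the partial derivatives $f_1,\dots,f_k$ satisfy a polynomial relation $R(f_1,\dots,f_k)=0$, which we take of least degree. The polynomials $h_i=(\partial_iR)(f_1,\dots,f_k)$ are then not all zero. Put $D=\sum h_i\partial_i$. Differentiating the relation gives $Df_j=0$ for all $j$, so $Dh_i=0$. By Euler's identity, $(n-1)Df=\sum_jx_jDf_j=0$. Applying $\exp(tD)$ gives $f(x+th(x))=f(x)$, and the coefficient of $t^n$ is $f(h(x))=0$. At an $F$-point with $h(x)\neq0$ this contradicts anisotropy.
\end{proof}

\begin{thm}
Every Kummer subspace $V$ of $A$ has dimension at most $2n-2$.
\end{thm}

\begin{proof}
Assume $V\neq 0$. By Lemma~\ref{hess} there is $x\in\Vb$ with $f(x)=1$ at which the Hessian is nondegenerate. By Euler's identity, $V_0=\ker df_x$ is the orthogonal complement of $x$ for the Hessian, and $x\notin V_0$. So the coefficient $Q(u)$ of $s^2$ in $f(x+su)$ is a nondegenerate quadratic form on $V_0$.

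Diagonalize $x$, with eigenvalues $\lambda_1,\dots,\lambda_n$. By Lemma~\ref{deriv}, every $u=(u_{ab})\in V_0$ has zero diagonal. Fix $a$ and compare the coefficients of $s^2$ in $\det(\lambda_a-x-su)=1-f(x+su)$. This gives
$$Q(u)=\sum_{b\neq a}\kappa_{ab}\,u_{ab}u_{ba},\qquad \kappa_{ab}=\frac{n}{\lambda_a(\lambda_a-\lambda_b)}.$$
Hence $\dim V_0\leq2n-2$.

Suppose equality holds. Then for each $a$, the functions $u_{ab},u_{ba}$ with $b\neq a$ are coordinates on $V_0$. So $\kappa_{ab}$ is the only scalar $c$ for which $Q-c\,u_{ab}u_{ba}$ is degenerate. By symmetry $\kappa_{ab}=\kappa_{ba}$, that is, $\lambda_a=-\lambda_b$ for all $a\neq b$. This is impossible for $n\geq3$. Therefore $\dim V=\dim V_0+1\leq2n-2$.
\end{proof}

\end{document}
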